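\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Uniqueness of critical points along non-Lipschitz paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46N10; 49K20; 35A02; 35J47; 35J62}
\keywords{Uniqueness of critical points; hidden convexity; positive solutions.}

\begin{abstract}
A criterion of Bonheure, F\"oldes, Moreira dos Santos, Salda\~na, and Tavares gives the uniqueness of critical points of a Fr\'echet differentiable functional that is strictly convex along suitable paths, provided the paths are Lipschitz at their starting point. For the paths used in applications, which interpolate a function $Q(u)$ linearly, we remove both the Lipschitz condition and the differentiability. If an upper semicontinuous functional on a Lebesgue, Sobolev, or fractional Sobolev space is convex along these paths, then every strictly positive critical point minimizes it over the positive cone. Nothing is assumed about the form of the functional, the domain, or the behavior of solutions at the boundary or at infinity. We also characterize the critical points that have zeros, and we show by counterexamples that the hypotheses are sharp. Applications include a necessary and sufficient condition for uniqueness in isotropic quasilinear problems, mean curvature operators on arbitrary open sets, and quasilinear Schr\"odinger systems with prescribed masses.
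\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A functional that is not convex along segments may still be convex along other curves. Strict convexity of this kind immediately gives the uniqueness of minimizers. The uniqueness of \emph{critical points}, which is what a differential equation asks for, is harder, because the curve may leave a critical point with infinite speed.

A general criterion was found by Bonheure, F\"oldes, Moreira dos Santos, Salda\~na, and Tavares \cite[Theorem 1.1]{BFMST}. Let $I$ be Fr\'echet differentiable on a normed space, and let $A$ be a set of critical points. Suppose that for all $u,v\in A$ there is a path $\gamma$ such that
\begin{enumerate}[a)]
\item $\gamma(0)=u$ and $\gamma(1)=v$,
\item $\|\gamma(t)-u\|\le Ct$ for small $t$,
\item $I\circ\gamma$ is convex.
\end{enumerate}
Then $I$ is constant on $A$ and along these paths, and $A$ has at most one element if the convexity is strict. All the applications in \cite{BFMST} use paths of the form
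\begin{equation}\label{path}
\gamma_{uv}(t):=Q^{-1}\big((1-t)Q(u)+tQ(v)\big),
\end{equation}
and b) is deduced from a bound $C^{-1}u\le v\le Cu$. Smooth boundaries, regularity theory, Hopf's lemma, and sharp decay estimates are needed to obtain this bound. When it is unavailable, as for normalized solutions in $\R^N$ with different Lagrange multipliers, the criterion does not apply.

In this paper we prove that b) is superfluous for the paths \eqref{path} as soon as c) holds for arbitrary endpoints, which is how c) is usually checked. We also find the exact condition that replaces the two-sided bound.

Let $X$ be a normed space of measurable functions on a measure space $\Omega$, and let $X_+$ be the cone of nonnegative functions in $X$. We call $X$ \emph{admissible} if convergent sequences have a.e.\ convergent subsequences and the following hold.
\begin{itemize}
\item[(X1)] For $u,v\in X$ and every Lipschitz $F:\R^2\to\R$ with $F(0,0)=0$, we have $F(u,v)\in X$ and $\|F(u,v)\|\le C\operatorname{Lip}(F)(\|u\|+\|v\|)$.
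\item[(X2)] The map $u\mapsto u^+$ is continuous on $X$. For $u\in X_+$, the function $(u-c)^+$ tends to $u$ as $c\to0^+$ and to $0$ as $c\to\infty$.
\end{itemize}
Lebesgue, Sobolev, and fractional Sobolev spaces on arbitrary open sets are admissible. To cover systems we also allow finite products of such spaces. Pointwise notions are then understood componentwise, and $Q$ may depend on the component.

For $u,v\in X_+$ we write $v\prec u$ if every positive functional $\ell\in X^*$ with $\ell(u)=0$ satisfies $\ell(v)=0$. We write $u\sim v$ if also $u\prec v$. This is the intrinsic way to say that $v$ vanishes wherever $u$ does: almost everywhere in $L^p$, and quasi-everywhere in $W^{1,p}_0$ (Lemma \ref{lem:pos}). We call $u$ \emph{strictly positive} if $v\prec u$ for all $v\in X_+$; compare the quasi-interior points of \cite{Sch}. For instance, every $u\in W^{1,p}_0(\Omega)$ that is continuous and positive in $\Omega$ is strictly positive, however it behaves near $\partial\Omega$.

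Fix $Q\in C^2(0,\infty)$ with $Q'>0$. If $u,v\in X_+$ have the same zero set, define $\gamma_{uv}$ by \eqref{path} on $\{u>0\}$ and by $0$ elsewhere. A functional $I:X_+\to\R$ is \emph{(strictly) $Q$-convex} if, for all such $u\ne v$, the path $\gamma_{uv}$ lies in $X$ and $I\circ\gamma_{uv}$ is (strictly) convex. Finally, $u\in X_+$ is a \emph{critical point} of $I$ if
\begin{equation}\label{crit}
\limsup_{t\to0^+}\frac{I(u+t\varphi)-I(u)}{t}\ge0
\end{equation}
for every bounded $\varphi\in X$ that vanishes outside $\{\eps\le u\le1/\eps\}$ for some $\eps>0$. Fr\'echet and G\^ateaux critical points have this property.

\begin{theorem}\label{th:main}
Let $X$ be admissible, and let $I:X_+\to\R$ be upper semicontinuous and $Q$-convex.
\begin{enumerate}[i)]
\item A function $u\in X_+$ is a critical point if and only if $I(u)\le I(v)$ for all $v\prec u$. In particular, every strictly positive critical point minimizes $I$ on $X_+$.
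\item If $u\sim v$ are critical points, then $I$ is constant along $\gamma_{uv}$.
\item If $I$ is strictly $Q$-convex, then each equivalence class of $\sim$ contains at most one critical point. In particular, there is at most one strictly positive critical point.
\end{enumerate}
\end{theorem}

Constraints such as a prescribed mass are handled as follows.

\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{th:main}, let $R$ be a continuous map from $X_+$ to a normed space $Y$ that is affine along the paths \eqref{path}, and let $S:=R^{-1}(0)$. If $u\in S$ is a critical point of $I-\lambda\circ R$ for some $\lambda\in Y^*$, then $I(u)\le I(v)$ for all $v\in S$ with $v\prec u$. Statements ii) and iii) hold for such points, even if their multipliers differ.
\end{corollary}

The proof does not estimate the path from $u$ to $v$. We move its endpoint instead: for a dense set of endpoints, a small correction makes the path pass at time $\tau$ exactly through a point $u+\tau\varphi$ of a fixed ray. The last step is an abstract statement, Proposition \ref{prop:abs}, which holds in any normed space and contains \cite[Theorem 1.1]{BFMST}.

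One might hope to delete b) while assuming convexity along only one path, or to weaken the positivity or the semicontinuity. Each of these hopes fails.

\begin{theorem}\label{th:sharp}
Let $Q(z)=z^r$ with $r>1$.
\begin{enumerate}[i)]
\item Let $X$ be admissible and $u,v\in X_+$. If $v\not\prec u$, then there is a $Q$-convex $I\in C^1(X)$ with $I'(u)=I'(v)=0$ and $I(v)<I(u)$.
\item Let $r=2$, $X=L^2(0,1)$, and consider the strictly positive functions $u(x)=x$ and $v(x)=1$. There is a Fr\'echet differentiable $I$ with $I'(u)=I'(v)=0$ and $I(\gamma_{uv}(t))=(1-t)^2$.
\item In the setting of ii), there is a lower semicontinuous $Q$-convex $I:X\to\R$ that is Fr\'echet differentiable at $u$, with $I'(u)=0$ and $I(v)<I(u)$.
\end{enumerate}
\end{theorem}

Thus $u\sim v$ is necessary and sufficient for $u$ and $v$ to have the same energy for every $Q$-convex $C^1$ functional for which both are critical.

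The obstructions in ii) and iii) disappear for functionals of the form $\Phi(u)-\int_\Omega G(x,u)$, whatever $\Phi$ is. Let $\mathcal K$ be any set of measurable functions, $\Phi:\mathcal K\to\R$, and $g=\partial_tG:\Omega\times(0,\infty)\to\R$ a Carath\'eodory function. We call $u\in\mathcal K$ a \emph{positive variational solution} if $u>0$ a.e., $g(\cdot,u)u\in L^1(\Omega)$, and
\begin{equation}\label{vi}
\Phi(w)-\Phi(u)\ge\int_\Omega g(x,u)(w-u)
\end{equation}
for every $w\in\mathcal K$ such that the integrand has an integrable negative part. For convex $\Phi$ this is the usual notion of critical point in nonsmooth problems \cite{Sz,M}.

\begin{theorem}\label{th:nonsmooth}
Let $Q$ be convex, and let $t\mapsto g(x,t)/Q'(t)$ be nonincreasing for a.e.\ $x$. Let $u,v$ be positive variational solutions such that $\gamma_{uv}$ lies in $\mathcal K$ and $\Phi\circ\gamma_{uv}$ is convex. Then $\Phi\circ\gamma_{uv}$ is affine, and $g(x,u)/Q'(u)=g(x,v)/Q'(v)$ a.e. In particular, $u=v$ if the convexity or the monotonicity is strict.
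\end{theorem}

Convexity along \eqref{path} goes back to \cite{BBL,DS}; see also \cite{BK,BF2}. The model uniqueness theorem is that of Brezis and Oswald \cite{BO}. Ramos Quoirin \cite{RQ} extended the applications of \cite{BFMST} to indefinite problems and to $(p,q)$-Laplacians, for minimizers and for solutions that satisfy Hopf's lemma on a smooth domain. For particular operators it is known that boundary estimates can be avoided. This was done for the $p$-Laplacian by Brasco and Franzina \cite{BF1} and by Brasco, Prinari, and Zagati \cite{BPZ}, for the $\Phi$-Laplacian in \cite{SCG}, and recently for nonlocal operators with measurable kernels in \cite{QWZ}. See \cite{GT} for variable exponents and \cite{DM} for nonsmooth eigenvalue problems. Mosconi \cite{M} treats nonsmooth convex $p$-homogeneous integrands on domains of finite measure, and he proves the positivity that Theorem \ref{th:nonsmooth} assumes.

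These results use the specific form of the functional, through Picone-type inequalities, homogeneity, or special test functions. Theorem \ref{th:main} uses only convexity along the paths, and we know of no earlier result of this kind. The proof of Theorem \ref{th:nonsmooth} develops the idea, used in \cite{BF1,BPZ}, of passing to the limit along the path with Fatou's lemma.

As an illustration, let $\Omega\subset\R^N$ be any bounded open set, let $1<r<q\le p$, and let $a\in L^\infty(\Omega)$ change sign. The functional
\[
I(u)=\int_\Omega\Big(\frac1p|\nabla u|^p+\frac1q|\nabla u|^q-\frac1r a(x)|u|^r\Big)dx,\qquad u\in W^{1,p}_0(\Omega),
\]
is strictly $Q$-convex for $Q(z)=z^r$, by Lemma \ref{lem:iso}. Hopf's lemma fails here, and solutions may vanish on open sets. Theorem \ref{th:main} shows that a nonnegative solution is determined by its zero set (up to capacity zero), and that a solution with a smaller zero set has lower energy.

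Our first application concerns quasilinear equations with a convex integrand that may be anisotropic, nonhomogeneous, or infinite somewhere. We characterize the integrands that are convex along the paths. For isotropic operators we prove that this condition is also \emph{necessary} for uniqueness. It follows that the gradient threshold found in \cite{BFMST} for the Euclidean mean curvature operator is optimal. We extend the theorems of \cite{BFMST} on both mean curvature operators to weak solutions on arbitrary open sets. Lastly, we prove uniqueness at prescribed masses for quasilinear Schr\"odinger systems with general potentials on any domain.

Section \ref{sec:proofs} contains the proofs of the results stated above, and Section \ref{sec:prelim} provides tools for checking their hypotheses. Quasilinear equations are studied in Section \ref{sec:quasi}, curvature operators in Section \ref{sec:curv}, and Schr\"odinger systems in Section \ref{sec:schr}.

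\section{Proofs of the main results}\label{sec:proofs}

\subsection{An abstract criterion}
In this subsection $X$ is any normed space, $E\subset X$, $I:E\to\R$ is upper semicontinuous, and $u\in E$. Put
\[
\mu(s):=\sup\{I(u)-I(z);\ z\in E,\ \|z-u\|\le s\}.
\]
We call $w\in E$ \emph{accessible} from $u$ if there are paths $\gamma_\tau:[0,1]\to E$, defined for small $\tau>0$, such that $\gamma_\tau(0)=u$, $I\circ\gamma_\tau$ is convex, $\gamma_\tau(1)\to w$ as $\tau\to0$, and one of the following holds:
\begin{itemize}
\item[($\alpha$)] $\gamma_\tau(\tau)=u+\tau\varphi$ for a fixed $\varphi$ satisfying \eqref{crit};
\item[($\beta$)] $\liminf_{\tau\to0}\mu(\|\gamma_\tau(\tau)-u\|)/\tau=0$.
\end{itemize}

\begin{proposition}\label{prop:abs}
If $v\in E$ is a limit of points accessible from $u$, then $I(u)\le I(v)$.
\end{proposition}

\begin{proof}
Let $w$ be accessible. Each of ($\alpha$) and ($\beta$) gives the first inequality in
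\[
0\le\limsup_{\tau\to0}\frac{I(\gamma_\tau(\tau))-I(u)}{\tau}\le\limsup_{\tau\to0}I(\gamma_\tau(1))-I(u)\le I(w)-I(u).
\]
The second follows from convexity and the third from upper semicontinuity. Now let $w\to v$ and use upper semicontinuity again.
\end{proof}

If $I'(u)=0$ in the Fr\'echet sense, then $\mu(s)=o(s)$. Hence every point $\gamma(\sigma)$ of a path satisfying a)--c) is accessible, by ($\beta$) with $\gamma_\tau(t)=\gamma(\sigma t)$. This gives \cite[Theorem 1.1]{BFMST}. If $I'$ is H\"older continuous with exponent $\theta$, then $\mu(s)=O(s^{1+\theta})$, so b) can be relaxed to $\|\gamma(t)-u\|=o(t^{1/(1+\theta)})$. The counterexample in the introduction of \cite{BFMST} has $\theta=1$ and a path of order exactly $t^{1/2}$.

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:main}}
Let $X$ be admissible and $u\in X_+$. Denote by $D_u$ the set of all $w\in X_+$ for which there is a compact set $K\subset(0,\infty)^2$ such that
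\begin{equation}\label{Du}
(u(x),w(x))\in K\quad\text{for a.e.\ $x$ with }w(x)\ne u(x).
\end{equation}
In a product space, both $\prec$ and \eqref{Du} hold componentwise. It therefore suffices to prove the next two lemmas for one factor.

\begin{lemma}\label{lem:dense}
For $v\in X_+$, we have $v\prec u$ if and only if $v$ belongs to the closure of $D_u$.
\end{lemma}

\begin{proof}
Every $w\in D_u$ satisfies $0\le w\le Cu$. A positive functional that vanishes at $u$ therefore vanishes on the closure of $D_u$.

Conversely, let $v\prec u$, and consider the convex cone $\mathcal C:=\{cu-z;\ c\ge0,\ z\in X_+\}$. If $v\notin\overline{\mathcal C}$, the Hahn--Banach theorem gives $\ell\in X^*$ with $\ell\le0$ on $\mathcal C$ and $\ell(v)>0$. Then $\ell$ is positive and $\ell(u)=0$, which contradicts $v\prec u$. So there are $y_n\to v$ with $y_n\le c_nu$. By (X2), $v_n:=y_n^++u/n\to v$, and $u/n\le v_n\le(c_n+1)u$.

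We may thus assume that $u/C\le v\le Cu$ for some $C\ge1$. For $0<\eps<1$ set
\[
T_\eps z:=(z-\eps)^+-(z-1/\eps)^+,\qquad w_\eps:=u+T_\eps v-T_\eps u .
\]
By (X2), $w_\eps\to v$ as $\eps\to0$. Where $u\le\eps/C$, both truncations vanish. Where $u\ge C/\eps$, both equal $1/\eps-\eps$. On these two sets $w_\eps=u$. Elsewhere $\eps/C<u<C/\eps$, and
\[
\eps/C\le\min\{u,\eps\}\le u-T_\eps u\le w_\eps\le(C+1)/\eps .
\]
Hence $w_\eps\in D_u$.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $w\in D_u$. There are a bounded $\varphi\in X$, vanishing outside a set $\{\eps\le u\le1/\eps\}$, and functions $w_\tau\in D_u$, defined for small $\tau>0$, such that
\[
\gamma_{uw_\tau}(\tau)=u+\tau\varphi\qquad\text{and}\qquad w_\tau\to w\ \text{ in $X$ as }\tau\to0 .
\]
\end{lemma}

\begin{proof}
Let $K$ be as in \eqref{Du}. Choose $\chi\in C_c^\infty((0,\infty)^2)$ with $\chi=1$ on $K$, and let $K'\subset(0,\infty)^2$ be a compact neighborhood of its support. For $(a,b)\in K'$ and small $\tau$ define
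\[
\psi(a,b):=\frac{Q(b)-Q(a)}{Q'(a)},\qquad
P_\tau(a,b):=Q(a)+\frac{Q(a+\tau\psi(a,b))-Q(a)}{\tau}.
\]
We have $P_\tau=Q(a)+\psi\int_0^1Q'(a+s\tau\psi)\,ds$, and $Q'$ and $\psi$ are of class $C^1$. Thus $P_\tau\to Q(a)+Q'(a)\psi=Q(b)$ in $C^1(K')$. Since the range of $Q$ is open, $Z_\tau:=Q^{-1}\circ P_\tau$ is defined on $K'$ for small $\tau$, and $Z_\tau\to b$ in $C^1(K')$. Note that $\psi(a,a)=0$ and $Z_\tau(a,a)=a$.

Extend $\chi\psi$ and $F_\tau:=\chi\,(Z_\tau-b)$ by zero to $\R^2$, and put
\[
\varphi:=(\chi\psi)(u,w),\qquad w_\tau:=w+F_\tau(u,w).
\]
By (X1), these functions belong to $X$, and $w_\tau\to w$ because $\operatorname{Lip}(F_\tau)\to0$. Where $w=u$, we have $\varphi=0$ and $w_\tau=u$. Where $w\ne u$, we have $\varphi=\psi(u,w)$ and $w_\tau=Z_\tau(u,w)$, so that
\[
(1-\tau)Q(u)+\tau Q(w_\tau)=Q(u+\tau\varphi).
\]
All the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
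i) Let $u$ be a critical point. By Lemma \ref{lem:ray}, every $w\in D_u$ is accessible from $u$ in $E=X_+$: take $\gamma_\tau=\gamma_{uw_\tau}$ in ($\alpha$). Lemma \ref{lem:dense} and Proposition \ref{prop:abs} give $I(u)\le I(v)$ for all $v\prec u$. Conversely, each $\varphi$ allowed in \eqref{crit} satisfies $|\varphi|\le Cu$. For small $t$ we then have $u+t\varphi\in X_+$ and $u+t\varphi\prec u$, so minimality implies \eqref{crit}.

ii) By Lemma \ref{lem:dense} and a.e.\ convergence, $u$ and $v$ have the same zero set. By i), $I(u)=I(v)$. Since $0\le\gamma_{uv}(t)\le u+v$, we have $\gamma_{uv}(t)\prec u$. Hence i) and convexity give $I(u)\le I(\gamma_{uv}(t))\le I(u)$.

iii) This follows from ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The functional $I-\lambda\circ R$ is upper semicontinuous and $Q$-convex, and it equals $I$ on $S$. Theorem \ref{th:main} i) gives the first assertion. Paths between points of $S$ stay in $S$, so ii) and iii) follow as before.
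\end{proof}

\begin{remark}
If $u$ is a Fr\'echet critical point, the inequality in Theorem \ref{th:main} i) extends to any smooth pointwise interpolation. Let $m\in C^2([0,1]\times(0,\infty)^2)$ be positive, with $m(0,a,b)=a$, $m(1,a,b)=b$, and $m(t,a,a)=a$. Suppose that $I$ is convex along $t\mapsto m(t,u,w)$ for all $w\in D_u$. The function $\chi\,(m(t,a,b)-a)$ has Lipschitz constant $O(t)$. By {\rm(X1)}, the path lies in $X$ and $\|m(t,u,w)-u\|=O(t)$, so $w$ is accessible by {\rm($\beta$)}.
\end{remark}

\subsection{Proof of Theorem \ref{th:sharp}}
i) There are a component and a positive functional $\ell$, acting on that component only, with $\ell(u)=0$ and $\ell(v)=1$. Set
\[
I(w):=\big((1-|\ell(w)|^r)^+\big)^2 .
\]
Then $I\in C^1(X)$, $I'(u)=I'(v)=0$, $I(u)=1$, and $I(v)=0$. The paths lie in $X$ by (X1), since $((1-t)|a|^r+t|b|^r)^{1/r}$ is a Lipschitz function of $(a,b)$.

Let $r':=r/(r-1)$, and let $\alpha,\beta\ge0$ satisfy $(1-t)\alpha^{r'}+t\beta^{r'}\le1$. By H\"older's inequality, $\gamma_{yz}(t)\ge(1-t)\alpha y+t\beta z$ in that component. Applying $\ell$ and maximizing over $\alpha,\beta$, we obtain
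\[
\ell(\gamma_{yz}(t))^r\ge(1-t)\ell(y)^r+t\,\ell(z)^r .
\]
A subarc of a path \eqref{path} is again such a path, so $t\mapsto\ell(\gamma_{yz}(t))^r$ is concave. Since $s\mapsto((1-s)^+)^2$ is convex and nonincreasing, $I$ is $Q$-convex.

ii) Write $\gamma=\gamma_{uv}$ and $d(t):=\|\gamma(t)-u\|$. Then
\[
(d^2)'(t)=\int_0^1\Big(1-\frac{x}{\gamma(t)}\Big)(1-x^2)\,dx ,
\]
so $d\in C^1((0,1])$ and $d'>0$ there. As $t\to0$, the quotient $(\gamma(t)-u)/t$ tends pointwise to $(1-x^2)/(2x)\notin L^2(0,1)$. By Fatou's lemma $d(t)/t\to\infty$, that is, $d^{-1}(s)=o(s)$. Define $\zeta(s):=(1-d^{-1}(s))^2$ for $s\le d(1)$, and $\zeta(s):=0$ for $s>d(1)$. Then $\zeta$ is differentiable on $[0,\infty)$ and $\zeta'(0)=\zeta'(d(1))=0$. The functional $I(w):=\zeta(\|w-u\|)$ has the required properties.

iii) Let $e(w):=\min\{1,\operatorname{ess\,inf}|w|\}$ and $I:=1-e^2$. The function $e$ is upper semicontinuous on $L^2(0,1)$, and $e^2$ is concave along the paths. Moreover $I(u)=1$ and $I(v)=0$. Finally,
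\[
\|w-u\|^2\ge\int_0^{e(w)}(e(w)-x)^2\,dx=\frac{e(w)^3}{3},
\]
so $|I(w)-I(u)|\le C\|w-u\|^{4/3}$. \qed

\subsection{Proof of Theorem \ref{th:nonsmooth}}
We omit $x$ from the notation. Put $h:=g/Q'$, $\gamma:=\gamma_{uv}$, and $j:=\Phi\circ\gamma$. Since $Q^{-1}$ is concave, $t\mapsto\gamma(t)$ is pointwise concave. Hence $D_t:=(\gamma(t)-u)/t$ satisfies
\[
v-u\le D_t\le D_0:=\frac{Q(v)-Q(u)}{Q'(u)},\qquad D_t\to D_0\ \text{ as }t\to0 .
\]
On $\{v\le u\}$ we have $-u\le D_t\le0$, so $g(u)D_t\ge-|g(u)|u$. On $\{v>u\}$ we have $h(u)^-\le h(v)^-$ and $Q(v)-Q(u)\le Q'(v)v$, so
\[
g(u)D_t\ge-h(u)^-\big(Q(v)-Q(u)\big)\ge-|g(v)|v .
\]
Thus $g(u)D_t$ has an integrable lower bound that does not depend on $t$. We may take $w=\gamma(t)$ in \eqref{vi}, divide by $t$, and apply Fatou's lemma. Doing the same with $u$ and $v$ exchanged, we get
\[
j'(0^+)\ge\int_\Omega h(u)\big(Q(v)-Q(u)\big),\qquad -j'(1^-)\ge\int_\Omega h(v)\big(Q(u)-Q(v)\big).
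\]
Both integrals are finite, because $j'(0^+)\le j(1)-j(0)\le j'(1^-)$. Adding the two inequalities gives
\[
0\ge j'(0^+)-j'(1^-)\ge\int_\Omega\big(h(u)-h(v)\big)\big(Q(v)-Q(u)\big)\ge0 .
\]
So $j$ is affine and $h(u)=h(v)$ a.e. \qed

The monotonicity of $h(x,\cdot)$ was used only between $u(x)$ and $v(x)$.

\section{Preliminary results for the applications}\label{sec:prelim}

From now on $\Omega\subset\R^N$ is an arbitrary open set. For $1\le p<\infty$ and $0<s<1$, the spaces $L^p(\Omega)$, $W^{1,p}(\Omega)$, $W^{1,p}_0(\Omega)$, $W^{s,p}(\Omega)$, and $\{u\in W^{s,p}(\R^N);\ u=0\text{ outside }\Omega\}$ are admissible. So are their intersections with finitely many weighted Lebesgue spaces with finite exponents. Indeed, (X1) follows from the pointwise bounds for $F(u,v)$, its gradient, and its differences. Property (X2) follows by dominated convergence and from $\nabla u=0$ a.e.\ on $\{u=0\}$.

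We use the following approximation twice. If $w\in W^{1,p}_0(\Omega)$ and $\phi_n\in C_c^\infty(\Omega)$ converge to $w$ in norm and a.e., then the functions
\begin{equation}\label{trunc}
w_n:=\min\{w^+,\phi_n^+\}-\min\{w^-,\phi_n^-\}
\end{equation}
are bounded, have compact support, lie between $0$ and $w$, and converge to $w$ in norm and a.e.

\begin{lemma}\label{lem:pos}
Let $u,v\in X_+$.
\begin{enumerate}[i)]
\item If $X=L^p(\Omega)$, then $v\prec u$ if and only if $v=0$ a.e.\ on $\{u=0\}$. If $X=W^{1,p}_0(\Omega)$ with $p>1$, the same holds for the quasicontinuous representatives, with quasi-everywhere (q.e.) in place of a.e.
\item If the bounded functions with compact support are dense in $X$, and $1/u$ is locally bounded, then $u$ is strictly positive.
\item Let $X$ be the intersection of $H^1_0(\Omega)$ with finitely many weighted Lebesgue spaces. If $u>0$ a.e.\ and $\log u\in H^1_{\rm loc}(\Omega)$, then $u$ is strictly positive.
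\end{enumerate}
\end{lemma}

\begin{proof}
i) The case of $L^p$ follows by duality. Convergent sequences in $W^{1,p}_0$ have q.e.\ convergent subsequences \cite[Chapter 4]{HKM}, so Lemma \ref{lem:dense} gives the necessity. For the sufficiency, a positive $\ell$ is a Radon measure $\nu$, and $\int|\phi|\,d\nu\le\|\ell\|\|\phi\|$ for test functions $\phi$. Hence $\nu$ vanishes on sets of capacity zero, and $\ell(w)=\int w\,d\nu$ for all $w\in X$ by approximation. If $\ell(u)=0$, then $\nu$ is concentrated on $\{u=0\}$, and so $\ell(v)=0$.

ii) Let $\ell$ be positive with $\ell(u)=0$. Each bounded $w\in X$ with compact support satisfies $|w|\le Cu$, so $\ell(w)=0$. Thus $\ell=0$.

iii) Such functions $w$ are dense in $X$, by \eqref{trunc} and dominated convergence. The functions $w\min\{nu,1\}$ are bounded in absolute value by multiples of $u$, so $\ell$ vanishes on them. They converge to $w$ in $X$, because
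\[
|w|\,|\nabla\min\{nu,1\}|\le|w|\,|\nabla\log u|\,\mathbf 1_{\{nu<1\}}\to0\quad\text{in }L^2(\Omega).
\]
Again $\ell=0$.
\end{proof}

We turn to $Q$-convexity. Set $\Lambda:=Q'\circ Q^{-1}$. For $Q(z)=z^r$ we have $\Lambda(\rho)=r\rho^{1/r'}$.

\begin{lemma}\label{lem:chain}
Let $\Lambda$ be concave, and let $u,v\in X_+$ have the same zero set. Then $\gamma=\gamma_{uv}$ lies in $X$. If $u,v\in W^{1,p}(\Omega)$, then the pair $(Q(\gamma(t)),Q'(\gamma(t))\nabla\gamma(t))$ is affine in $t$ a.e.\ on $\{u>0\}$, and $\nabla\gamma(t)=0$ a.e.\ on $\{u=0\}$.
\end{lemma}

\begin{proof}
Let $m(a,b):=Q^{-1}((1-t)Q(a)+tQ(b))$. Its partial derivatives are nonnegative, and their sum is
\[
\frac{(1-t)\Lambda(Q(a))+t\Lambda(Q(b))}{\Lambda((1-t)Q(a)+tQ(b))}\le1 .
\]
So $m$ extends to a Lipschitz function on $\R^2$ with $m(0,0)=0$, and (X1) applies. On $\{u>0\}$ the chain rule holds, since $m$ is of class $C^1$ on $(0,\infty)^2$.
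\end{proof}

Consequently $\int_\Omega H(\nabla\gamma(t))$ is convex in $t$ whenever $H(0)=0$ and
\[
L(\rho,\zeta):=H\big(\zeta/\Lambda(\rho)\big)
\]
is convex. A sufficient condition for radial $H$ is given in \cite[Lemma 3.5]{BFMST}. The duality between convex and convex-concave functions \cite[\S33]{R} gives an exact condition for general $H$.

\begin{lemma}\label{lem:dual}
Let $H:\R^N\to[0,\infty]$ be convex and lower semicontinuous, with $H(0)=0$ and Legendre transform $H^*$. Then $L$ is convex if and only if, for every $z\in\R^N$, the function $\rho\mapsto H^*(\Lambda(\rho)z)$ is concave (possibly identically $+\infty$).
\end{lemma}

\begin{proof}
We have
\[
L(\rho,\zeta)=\sup_z\{z\cdot\zeta-H^*(\Lambda(\rho)z)\},\qquad
-H^*(\Lambda(\rho)z)=\inf_\zeta\{L(\rho,\zeta)-z\cdot\zeta\}.
\]
Suprema and partial infima of convex functions are convex.
\end{proof}

For radial integrands we also need the cases of equality; see \cite{BPZ,RQ} for related statements.

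\begin{lemma}\label{lem:iso}
Let $Q(z)=z^r$ with $r>1$, and let $H(\xi)=M(|\xi|^r)$, where $M:[0,\infty)\to[0,\infty]$ is convex and lower semicontinuous with $M(0)=0$. Then $L$ is convex. Let $u,v\in W^{1,p}(\Omega)$ be nonnegative with the same zero set, and suppose that $t\mapsto\int_\Omega H(\nabla\gamma_{uv}(t))$ is finite and affine.
\begin{enumerate}[i)]
\item If $M>0$ on $(0,\infty)$, then $v\nabla u=u\nabla v$ a.e.
\item If $M$ is strictly convex where it is finite, and $u,v\in W^{1,p}_0(\Omega)$, then $u=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L=M(r^{-r}P)$ with $P(\rho,\zeta):=\rho\,|\zeta/\rho|^r$. The function $P$ is convex, and it is affine on a segment only if $\zeta/\rho$ takes the same value at both ends. Since $M$ is convex and nondecreasing, $L$ is convex.

If the integral is affine in $t$, then the integrand is affine in $t$ a.e. In case i), $M$ is strictly increasing where it is finite. So $P$ is affine along the segment, which means that $\nabla u/u=\nabla v/v$ a.e.\ on $\{u>0\}$. In case ii), i) applies, and strict convexity also gives $|\nabla u|=|\nabla v|$ a.e. Thus $\nabla u=\nabla v=0$ a.e.\ on $\{u\ne v\}$. Hence $\nabla(u-v)=0$ a.e.\ in $\Omega$, and $u=v$ because $u-v\in W^{1,p}_0(\Omega)$.
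\end{proof}

\section{Generalized $p$-Laplacian equations}\label{sec:quasi}

Let $r>1$, and let $W$ be $W^{1,p}_0(\Omega)$ or $W^{1,p}(\Omega)$ for some $p\in[1,\infty)$. We consider
\begin{equation}\label{eq:H}
-\dv\partial H(\nabla u)\ni g(x,u),\qquad u\in W,
\end{equation}
with $H$ as in Lemma \ref{lem:dual}. Variational solutions refer to $\Phi(w)=\int_\Omega H(\nabla w)\,dx$ and $\mathcal K=\{w\in W;\ \Phi(w)<\infty\}$. We assume:
\begin{itemize}
\item[(H)] $t\mapsto H^*(t^{1/r'}z)$ is concave on $(0,\infty)$ for every $z\in\R^N$;
\item[(g)] $g$ is a Carath\'eodory function, and $t\mapsto g(x,t)/t^{r-1}$ is nonincreasing on $(0,\infty)$ for a.e.\ $x$.
\end{itemize}
Condition (H) holds for the integrands of Lemma \ref{lem:iso}. No growth or homogeneity is required of $H$, and $g$ may be singular at $t=0$.

\begin{theorem}\label{th:quasi}
Assume {\rm(H)} and {\rm(g)}, and let $u,v$ be positive variational solutions of \eqref{eq:H}.
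\begin{enumerate}[i)]
\item If the monotonicity in {\rm(g)} is strict, then $u=v$.
\item If $W=W^{1,p}_0(\Omega)$ and $H$ is as in Lemma \ref{lem:iso} ii), then $u=v$.
\item If $\Omega$ is connected, $H$ is as in Lemma \ref{lem:iso} i), and $1/u$, $1/v$ are locally bounded, then $u/v$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q(z)=z^r$. By Lemmas \ref{lem:chain} and \ref{lem:dual}, $\gamma_{uv}$ lies in $\mathcal K$ and $\Phi\circ\gamma_{uv}$ is convex. Theorem \ref{th:nonsmooth} gives i) and shows that $\Phi\circ\gamma_{uv}$ is affine. Lemma \ref{lem:iso} then gives ii). In case iii) it gives $\nabla(\log u-\log v)=0$.
\end{proof}

Compared with \cite[Theorem 4.1]{BFMST}, this removes the comparability of solutions, the bound on the coefficient of the operator, and all conditions on $\partial\Omega$. Weak solutions are covered by the next lemma, which uses an argument of Brezis and Browder \cite{BB}.

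\begin{lemma}\label{lem:weak}
Let $W=W^{1,p}_0(\Omega)$ with $p>1$. Let $u\in\mathcal K$ be positive a.e., with $f:=g(\cdot,u)\in L^1_{\rm loc}(\Omega)$ and $fu\in L^1(\Omega)$. Suppose that $-\dv z=f$ in distributions, where $z\in L^{p'}(\Omega;\R^N)$ and $z\in\partial H(\nabla u)$ a.e. Then $u$ is a variational solution.
\end{lemma}

\begin{proof}
Let $w\in\mathcal K$ and $\psi:=w-u$, with $(f\psi)^-\in L^1(\Omega)$. Approximate $\psi$ by $\psi_n$ as in \eqref{trunc}. By mollification, $\int f\psi_n=\int z\cdot\nabla\psi_n$. Since $f\psi_n\ge-(f\psi)^-$, Fatou's lemma gives $\int f\psi\le\int z\cdot\nabla\psi\le\Phi(w)-\Phi(u)$.
\end{proof}

Now let $a:[0,\bar s]\to[0,\infty)$ be continuous and strictly increasing, with $a(0)=0$. Consider solutions with $|\nabla u|\le\bar s$ of
\begin{equation}\label{eq:a}
-\dv\Big(a(|\nabla u|)\frac{\nabla u}{|\nabla u|}\Big)=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
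\end{equation}
This corresponds to $H(\xi)=M(|\xi|^r)$, where $M(s^r)=\int_0^sa$ for $s\le\bar s$ and $M=+\infty$ beyond $\bar s^{\,r}$. Since $M'(s^r)=a(s)/(rs^{r-1})$, the function $M$ is convex exactly when
\begin{equation}\label{mono}
s\mapsto a(s)/s^{r-1}\quad\text{is nondecreasing on }(0,\bar s].
\end{equation}
So \eqref{mono} implies uniqueness for all $\Omega$ and all $g$ as in Theorem \ref{th:quasi} i). The converse is also true.

\begin{theorem}\label{th:nec}
Suppose that \eqref{mono} fails, and let $\Omega$ be the unit ball of $\R^N$, $N\ge1$. There is a bounded positive $g$, satisfying {\rm(g)} with strict monotonicity, for which \eqref{eq:a} has two distinct positive weak solutions $u_1,u_2\in C^1(\overline\Omega)$ with $\|\nabla u_i\|_\infty<\bar s$.
\end{theorem}

\begin{proof}
Choose $0<s_1<s_2\le\bar s$ such that $a_i:=a(s_i)$ satisfy $1<a_2/a_1<(s_2/s_1)^{r-1}$. For $\eps>0$ put
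\[
u_i(x):=\int_{|x|}^1a^{-1}\Big(\frac{a_i\rho}{\sqrt{\rho^2+\eps^2}}\Big)d\rho,\qquad
b(x):=\dv\frac{x}{\sqrt{|x|^2+\eps^2}} .
\]
The function $b$ is bounded and positive, $|\nabla u_i|<s_i$ on $\overline\Omega$, and the left-hand side of \eqref{eq:a} at $u_i$ equals $a_ib$. The integrand increases with $\rho$, so
\[
u_i(0)\le\frac{u_i(x)}{1-|x|}\le s_i .
\]
Moreover $u_i(0)\to s_i$ as $\eps\to0$. Hence $u_2/u_1\to s_2/s_1$ uniformly, and for small $\eps$
\[
\theta(x):=\frac{\log(a_2/a_1)}{\log(u_2(x)/u_1(x))}\in(0,r-1)\qquad\text{for all }x\in\Omega .
\]
Define
\[
g(x,t):=b(x)\min\Big\{a_2,\ a_1\max\big\{1,(t/u_1(x))^{\theta(x)}\big\}\Big\}.
\]
Then $g(x,t)/t^{r-1}$ is strictly decreasing in $t$, and $g(x,u_i(x))=a_ib(x)$ for $i=1,2$.
\end{proof}

For anisotropic $H$ we do not have a condition that is both necessary and sufficient for uniqueness.

\section{Mean curvature type operators}\label{sec:curv}

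\subsection{The Euclidean case}
Let $1<r<2$ and $s_*:=\big(\frac{2-r}{r-1}\big)^{1/2}$. In \cite[Theorem 5.1]{BFMST}, uniqueness for
\begin{equation}\label{eq:mc}
-\dv\Big(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big)=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
is proved on smooth bounded domains among positive solutions with $\|\nabla u\|_\infty<s_*$.

\begin{theorem}
Let $\Omega$ be any open set, and assume {\rm(g)}. Then \eqref{eq:mc} has at most one a.e.\ positive distributional solution $u\in H^1_0(\Omega)$ such that $g(\cdot,u)\in L^1_{\rm loc}$, $g(\cdot,u)u\in L^1$, and $\|\nabla u\|_\infty\le s_*$. The statement is false if $s_*$ is replaced by any larger number, even for bounded $g$ on a ball.
\end{theorem}

\begin{proof}
Here $a(s)=s/\sqrt{1+s^2}$. The logarithmic derivative of $a(s)/s^{r-1}$ is
\[
\frac{2-r}{s}-\frac{s}{1+s^2},
\]
which is positive for $s<s_*$ and negative for $s>s_*$. For $\bar s=s_*$, the function $M$ is therefore strictly convex where it is finite. The field $\nabla u/\sqrt{1+|\nabla u|^2}$ belongs to $L^2$, so Lemma \ref{lem:weak} and Theorem \ref{th:quasi} ii) apply. For $\bar s>s_*$, use Theorem \ref{th:nec}.
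\end{proof}

\subsection{The Minkowski case}
The variational solutions of
\begin{equation}\label{eq:mink}
-\dv\Big(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Big)=g(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
correspond to $\Phi(w)=\int_\Omega(1-\sqrt{1-|\nabla w|^2})\,dx$ on $\mathcal K=\{w\in H^1_0(\Omega);\ |\nabla w|\le1\}$.

\begin{theorem}
Let $\Omega$ be any open set, and assume {\rm(g)} with $1<r\le2$. Then \eqref{eq:mink} has at most one positive variational solution.
\end{theorem}

\begin{proof}
The function $M(\sigma)=1-\sqrt{1-\sigma^{2/r}}$ is strictly convex on $[0,1]$. Apply Theorem \ref{th:quasi} ii).
\end{proof}

In \cite[Theorem 5.2]{BFMST} the domain is smooth and bounded, the solutions are of class $C^{2,\alpha}(\overline\Omega)$, and $g$ has a decomposition that yields Hopf's lemma. None of this is needed here, and $|\nabla u|$ may reach the value $1$.

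\section{Nonlinear eigenvalue problems for Schr\"odinger systems}\label{sec:schr}

Let $\Omega\subset\R^N$ be open and connected, and let $\kappa\ge0$. Let $V_1,\dots,V_k\in L^1_{\rm loc}(\Omega)$ be bounded below, and let $B=(\beta_{ij})$ be symmetric and positive semidefinite. Consider, with Dirichlet conditions,
\begin{equation}\label{eq:sys}
-\Delta u_i-\kappa u_i\Delta(u_i^2)+V_iu_i+u_i\sum_{j=1}^k\beta_{ij}u_j^2=\omega_iu_i\ \text{ in }\Omega,\qquad i=1,\dots,k .
\end{equation}
For $\kappa=0$ this is the Gross--Pitaevskii system. For $k=\kappa=1$ it is the quasilinear Schr\"odinger equation.

Following \cite{CJ}, write $u_i=f(v_i)$, where $f'=(1+2\kappa f^2)^{-1/2}$ and $f(0)=0$. Let $X_i:=H^1_0(\Omega)\cap L^2(\Omega,|V_i|dx)$, intersected with $L^4(\Omega)$ if $\kappa=0$. On $X:=X_1\times\dots\times X_k$ define
\[
\mathcal E(v):=\frac12\sum_i\int_\Omega\big(|\nabla v_i|^2+V_if(v_i)^2\big)\,dx+\frac14\sum_{i,j}\beta_{ij}\int_\Omega f(v_i)^2f(v_j)^2\,dx .
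\]
The function $f$ is Lipschitz, and so is $f^2$ if $\kappa>0$. Hence $\mathcal E$ is continuous and G\^ateaux differentiable. By a solution of \eqref{eq:sys} we mean $u=f(v)$, where $v\in X$ is a G\^ateaux critical point of
\[
\mathcal A_\omega(v):=\mathcal E(v)-\frac12\sum_i\omega_i\int_\Omega f(v_i)^2\,dx .
\]

\begin{theorem}\label{th:schr}
\begin{enumerate}[i)]
\item Given $m_1,\dots,m_k\ge0$, there is at most one nonnegative $u$ that solves \eqref{eq:sys} for some $\omega\in\R^k$ and satisfies $\int_\Omega u_i^2=m_i$ for all $i$. If it exists, it minimizes $\mathcal E$ under these constraints.
\item Fix $\omega$, and suppose that $\kappa>0$ or that $B$ is positive definite. Then a nonnegative solution is determined by the set of its nonzero components.
\end{enumerate}
\end{theorem}

For $\Omega=\R^N$, \cite[Section 8]{BFMST} treats $V_i=|x|^2$ by means of sharp decay estimates. There the quasilinear equation is covered only for fixed $\omega$, and the Gross--Pitaevskii system with fixed masses requires a separate argument that follows \cite{ANS}.

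\begin{proof}
\emph{Step 1. Convexity.} Take $Q=f^2$. Then $\Lambda(\rho)=2\big(\rho/(1+2\kappa\rho)\big)^{1/2}$ is concave, so Lemma \ref{lem:chain} applies. The densities $\rho_i=f(v_i)^2$ are affine along the paths, and on $\{v_i>0\}$
\begin{equation}\label{kin}
\frac12|\nabla v_i|^2=\frac{|\nabla\rho_i|^2}{8\rho_i}+\frac\kappa4|\nabla\rho_i|^2 .
\end{equation}
Both terms are convex along the paths. The quartic term is convex because $B$ is positive semidefinite. The potential terms and the masses are affine. Thus $\mathcal E$ and $\mathcal A_\omega$ are $Q$-convex.

\emph{Step 2. Each component of a nonnegative solution is zero or strictly positive.} We have $-\Delta v_i+c_iv_i=0$, where
\[
c_i:=\Big(V_i-\omega_i+\sum_j\beta_{ij}u_j^2\Big)\frac{f(v_i)f'(v_i)}{v_i}\in L^1_{\rm loc}(\Omega).
\]
The quotient lies in $[0,1]$ and is read as $1$ where $v_i=0$. We use the logarithmic estimate, as in \cite{BP}. Testing with $\phi^2/(v_i+\eps)\in X_i$, where $\phi\in C_c^\infty(\Omega)$, and using Young's inequality, we obtain
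\[
\int_\Omega\phi^2|\nabla\log(v_i+\eps)|^2\le4\int_\Omega|\nabla\phi|^2+2\int_\Omega c_i^+\phi^2 .
\]
Let $U\Subset\Omega$ be a ball on which $v_i\not\equiv0$. Then $\log(v_i+\eps)$ stays bounded on a subset of $U$ of positive measure as $\eps\to0$. By Poincar\'e's inequality it stays bounded in $H^1(U)$. Hence $v_i>0$ a.e.\ in $U$ and $\log v_i\in H^1(U)$. Since $\Omega$ is connected, either $v_i\equiv0$ or $\log v_i\in H^1_{\rm loc}(\Omega)$.

In the second case $v_i$ is strictly positive, by Lemma \ref{lem:pos} iii). Also $\log\rho_i\in H^1_{\rm loc}(\Omega)$, because $0\le sf'(s)\le f(s)$ makes $\log f(s)$ a Lipschitz function of $\log s$.

\emph{Step 3. Conclusion.} Let $v,\tilde v\in X_+$ give solutions with the same nonzero components. By Step 2, $v\sim\tilde v$. In case i), Corollary \ref{cor:main} shows that $\mathcal E$ is constant along $\gamma_{v\tilde v}$. Since $\mathcal E(|w|)=\mathcal E(w)$, it also gives the minimality. In case ii), Theorem \ref{th:main} shows that $\mathcal A_\omega$ is constant along $\gamma_{v\tilde v}$.

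In both cases, each of the convex terms in Step 1 must be affine along the path. The first term in \eqref{kin} gives $\nabla\log\rho_i=\nabla\log\tilde\rho_i$ for each nonzero component, as in Lemma \ref{lem:iso}. So $\tilde\rho_i=\alpha_i\rho_i$ with a constant $\alpha_i>0$. In case i), the masses force $\alpha_i=1$.

In case ii), suppose first that $\kappa>0$. The second term in \eqref{kin} gives $\nabla\tilde\rho_i=\nabla\rho_i$, and so $\tilde\rho_i=\rho_i$ because both lie in $H^1_0(\Omega)$. If instead $B$ is positive definite, the quartic term gives $\int_\Omega(\rho-\tilde\rho)\cdot B(\rho-\tilde\rho)=0$, and again $\rho=\tilde\rho$.
\end{proof}

\end{document}
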